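\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}
\numberwithin{equation}{section}

\begin{document}

\title[Negative squares of singular Weyl functions]{The Number of Negative Squares of the Singular Weyl--Titchmarsh Function for Arbitrary Potentials}
\author{Claude}
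\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all real, locally integrable potentials for which the singular Weyl function of a one-dimensional Schr\"odinger operator, normalized by minimal exponential type, is a generalized Nevanlinna function. The least possible number of negative squares is the least $n$ for which one explicit integral, formed from two solutions at a single real energy, converges. Neither semiboundedness nor a particular shape of the singularity is assumed. The same integral describes the growth of the spectral measure and counts the square integrable solutions for all powers of the differential expression. It also gives a closed formula for the recursively defined index $\Delta$ of a canonical system.
\end{abstract}

\maketitle

\section{Introduction}

Consider the differential expression
\begin{equation}\label{tau}
\tau=-\frac{d^2}{dx^2}+q(x),\qquad x\in(a,b),\quad -\infty\le a<b\le\infty,
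\end{equation}
with real $q\in L^1_{\mathrm{loc}}(a,b)$, and let $H$ be a self-adjoint realization of $\tau$ in $L^2(a,b)$ with separated boundary conditions. Our main results use no other assumption. For $c\in(a,b)$ we write $H_c$ for the restriction of $H$ to $(a,c)$ with a Dirichlet condition at $c$. A solution is \emph{in the domain near} an endpoint if it is square integrable there and obeys the boundary condition, if there is one. The Wronskian is $W_x(f,g)=f(x)g'(x)-f'(x)g(x)$.

The spectrum of $H_c$ is discrete precisely if $\tau y=zy$ has real entire solutions $\phi(z,x)$, $\theta(z,x)$ such that $W(\theta,\phi)=1$ and $\phi$ is in the domain near $a$; see \cite{GZ,KST}. The singular Weyl function $M$ is then defined by asking that
\begin{equation}\label{psi}
\psi(z,x)=\theta(z,x)+M(z)\phi(z,x)
\end{equation}
be in the domain near $b$. Its spectral measure is denoted by $\rho$. One may multiply $\phi$ by any zero-free real entire function, and in this way $M$ can always be turned into a Herglotz function \cite[Cor.~4.2]{KST}. To retain information about the singularity we require $\phi$ to be of \emph{minimal exponential type} in $z$. This fixes $\phi$ up to a constant, and for Bessel operators it is the usual normalization $\phi\sim x^{l+1}$. Three questions arise:
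\begin{itemize}
\item For which $q$ can $M$ be chosen in a generalized Nevanlinna class $N_\kappa^\infty$?
\item How is the least $\kappa$ read off from the equation?
\item Which solutions $\theta$ produce this $\kappa$?
\end{itemize}

Kostenko and Teschl \cite{KT} answered the last two questions for
\begin{equation}\label{bessel}
q(x)=\frac{l(l+1)}{x^2}+\tilde q(x),\qquad a=0,\quad l\ge-\tfrac12,
\end{equation}
when $x\tilde q(x)\in L^1(0,1)$ (with an extra logarithm if $l=-\frac12$). Extending work of Fulton and Langer \cite{FL} and of Kurasov and Luger \cite{KL}, they proved that $M\in N^\infty_{\kappa_l}$ with $\kappa_l=\floor{\frac l2+\frac34}$ if $\theta$ is of Frobenius type. The asymptotics of $\rho$ for this class were found in \cite{KT13}.

Three later developments go beyond Bessel operators. Langer and Woracek \cite{LW} attached an index $\Delta$ to canonical systems with a Hilbert--Schmidt property, showed that it measures the power growth of $\rho$, and applied this to semibounded Schr\"odinger operators. The index is defined by a recursion, and they point out that it is in general hard to decide whether it is finite. For diagonal Hamiltonians there is a simpler, still recursive, test \cite{WW}. Piorkowski and Stanfill \cite{PS} obtained $M\in N^\infty_\kappa$ for nonoscillatory endpoints with trace class resolvent and finite regularization index, again a recursive notion; see also \cite{FPS}. Finally, Kotani \cite{Ko} estimated moments of the spectral measure of a string with an entrance boundary by integrals over the string. After a Liouville transformation his estimates give an explicit criterion in the nonoscillatory trace class case. His argument rests on positivity.

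Here we answer all three questions for every potential. Fix $\lam_0\in\R$. Let $u$ be a nontrivial real solution of $\tau u=\lam_0u$ in the domain near $a$, and let $v$ be a real solution with $W(v,u)=1$. Put
\begin{equation}\label{meta}
m(x)=\int_a^x u(t)^2dt,\qquad \eta(x)=\int_a^x m(t)v(t)^2dt,
\end{equation}
and
\begin{equation}\label{kappa}
\kappa=\min\Big\{n\in\N_0:\ \int_a^c\eta(x)^n\,v(x)^2\,dx<\infty\Big\}.
\end{equation}
We set $\kappa=\infty$ if there is no such $u$ or no such $n$. Convergence for $n=0$ is Weyl's limit circle condition. Our main result, Theorem~\ref{main}, says that $M$ can be chosen to be a generalized Nevanlinna function if and only if $\kappa<\infty$. In that case the least number of negative squares is $\kappa$, and it is attained exactly when
\[
\lim_{x\to a}W_x\big(\partial_z^{2\kappa+1}\theta(z),v\big)
\]
is a nonnegative constant. This replaces the Frobenius condition of \cite{KT}.

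The number $\kappa$ also has a meaning that involves no normalization. For nonreal $z$, the equation $(\tau-z)^jf=0$ has exactly
\[
j+\max(0,j-\kappa)
\]
linearly independent solutions that are square integrable near $a$. That powers of a limit point expression may have additional square integrable solutions was discovered by Chaudhuri and Everitt \cite{CE}; see also \cite{KRZ}. In addition, Theorem~\ref{growth} characterizes finiteness of $\int(1+|\lam|)^{-s}d\rho$ for every real $s>1$ (for limit circle endpoints, criteria of this kind go back to I.~S.~Kac; see \cite{LPW}). Theorem~\ref{canon} shows that formula \eqref{kappa} also computes the index $\Delta$ of an arbitrary Hamiltonian.

When $u$ and $v$ oscillate, the recursions mentioned above contain terms of both signs. The main difficulty is to show that these terms cannot cancel. We use three tools:
\begin{enumerate}
\item a two-sided estimate for the Christoffel function $1/m(x)$, in the spirit of the Chebyshev--Markov--Stieltjes inequalities \cite{Ak};
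\item a Riccati equation that bounds $v$ by the zeros of the reproducing kernel;
\item the method of bounded point evaluations from the moment problem \cite{Ak,BD,BS}.
\end{enumerate}
The dyadic partition we work with comes from \cite{AJPR} and from Romanov and Woracek \cite{RW}, who found a similar absence of cancellation for the eigenvalue distribution of canonical systems.

Section~\ref{sec:ex} presents operators that are not bounded from below and realize every value of $\kappa$. Section~\ref{sec:sol} studies solutions of minimal type, and Section~\ref{sec:m} contains the main theorem. Bessel operators and canonical systems are treated in Section~\ref{sec:app}. Two appendices collect facts on entire functions and on generalized Nevanlinna functions.

\section{An example}\label{sec:ex}

Let $a=0$, $t=\log(1/x)$, and $q(x)=x^{-2}(V(t)-\frac14)$. The substitution $y(x)=x^{1/2}Y(t)$ turns $\tau y=0$ into
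\begin{equation}\label{hill}
Y''=V(t)Y .
\end{equation}
Suppose that $V$ is periodic and that \eqref{hill} has Floquet solutions $\E^{\pm\nu t}p_\pm(t)$ with $\nu>0$ and real periodic or antiperiodic $p_\pm$. Up to constants,
\[
u(x)=x^{1/2+\nu}p_-(t),\qquad v(x)=x^{1/2-\nu}p_+(t).
\]
If $\nu<1$ we take the boundary condition satisfied by $u$. Then $m(x)\asymp x^{2\nu+2}$ and $\eta(x)\asymp x^4$, so $\int_0\eta^{s/2-1}v^2dx$ converges exactly for $s>\nu+1$. Theorems~\ref{growth} and~\ref{main} give
\[
\kappa=\Big\lfloor\frac{\nu+1}2\Big\rfloor,\qquad
\int_\R\frac{d\rho(\lam)}{(1+|\lam|)^s}<\infty\iff s>\nu+1\qquad(s>1).
\]

The constant $V=\nu^2$ is the Bessel operator with $l=\nu-\frac12$. Now let $V$ have period two, with $V=4\nu^2$ on $[0,1)$ and $V=-\pi^2$ on $[1,2)$. The transfer matrix over $[1,2]$ is minus the identity, so the Floquet multipliers are $-\E^{\pm2\nu}$ and the formulas above apply. All solutions have infinitely many zeros near $0$. Hence $H$ is not bounded from below, and there is no principal solution at $0$.

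\section{Solutions of minimal type}\label{sec:sol}

\subsection{Preliminaries}

Adding a constant to $q$, we assume $\lam_0=0$ from now on. Whenever $u$ exists, we rescale $u$ and $v$ so that $m(c)=1$.

\begin{definition}
Let $s>1$. Condition $(C_s)$ holds if $u$ exists, $\eta(c)<\infty$, and
\[
\int_a^c\eta(x)^{s/2-1}v(x)^2dx<\infty .
\]
Condition $(C_s^\infty)$ holds if $u$ exists and $\eta(x)^{s/2}=O(m(x))$ as $x\to a$.
\end{definition}

Thus $\kappa$ is the least $n$ for which $(C_{2n+2})$ holds. Define $x_k$ by $m(x_k)=2^{-k}$, $k\in\N_0$, and put
\[
I_k=(x_{k+1},x_k),\qquad \omega_k=2^{-k/2}\|v\|_{L^2(I_k)},\qquad
\Lambda(x)=\int_a^x|uv|\,dt+\eta(x)^{1/2}.
\]

\begin{lemma}\label{dyadic}
Suppose that $u$ exists and $s>1$. Then
\[
(C_s)\iff \big(2^{k/s}\omega_k\big)\in\ell^s\iff\big(2^{k/s}\Lambda(x_k)\big)\in\ell^s,
\]
and the same holds with $(C_s^\infty)$ and $\ell^\infty$. In particular, $(C_s)$ implies $(C_s^\infty)$. If $s\ge2$, then $(C_s)$ also implies $\int_a^c\Lambda^{s-2}v^2dx<\infty$.
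\end{lemma}

\begin{proof}
On $I_k$ we have $2^{-k-1}\le m\le2^{-k}$, and $\|u\|^2_{L^2(I_k)}=2^{-k-1}$. Hence
\[
\tfrac12\omega_k\le\eta(x_k)^{1/2}\le\Lambda(x_k)\le2\sum_{j\ge k}\omega_j .
\]
Convolution with $(2^{-|j|/s})_j$ is bounded on every $\ell^p$. So the sequences $\omega_k$, $\eta(x_k)^{1/2}$, $\Lambda(x_k)$, multiplied by $2^{k/s}$, belong to $\ell^p$ simultaneously. This settles the case of $(C_s^\infty)$. If $\eta(c)<\infty$ and $f=\eta^{s/2}$, then
\[
\frac s2\int_a^c\eta^{s/2-1}v^2dx=\int_a^c\frac{df}{m}\asymp\sum_k2^k\big(f(x_k)-f(x_{k+1})\big)\asymp\sum_k2^kf(x_k),
\]
which settles the case of $(C_s)$. Finally, for $s\ge2$ we have $\int_{I_k}\Lambda^{s-2}v^2\le2^{k+2}\Lambda(x_k)^s$.
\end{proof}

Every solution $y$ of $\tau y=zy$ can be written as $y=\alpha u+\beta v$, $y'=\alpha u'+\beta v'$, with $\alpha=W(v,y)$ and $\beta=W(y,u)$. In these coordinates the equation reads
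\begin{equation}\label{sys}
\alpha'=-zv(\alpha u+\beta v),\qquad \beta'=zu(\alpha u+\beta v).
\end{equation}

By a \emph{solution of minimal type} we mean a real entire solution $\phi(z,x)$ that is nontrivial and in the domain near $a$ for every $z$, and satisfies
\[
|\phi(z,x)|+|\phi'(z,x)|=O(\E^{\eps|z|})\qquad\text{for every }\eps>0 .
\]
Transfer matrices over compact intervals have order at most $\frac12$, so this property does not depend on $x$. The quotient of two such solutions is a zero-free entire function of minimal type, hence a constant. If $\phi$ exists, then so does $u$, and we always normalize $\phi(0,\cdot)=u$.

From now on $\alpha(z,x)$ and $\beta(z,x)$ are the coordinates of $\phi$. Green's formula gives
\begin{equation}\label{green}
\int_a^x\phi(z,t)\phi(\zeta,t)\,dt=\frac{\beta(z,x)\alpha(\zeta,x)-\alpha(z,x)\beta(\zeta,x)}{z-\zeta}.
\end{equation}
Taking $\zeta=\bar z$, we see that $\beta/\alpha$ is a Herglotz function and that the zeros of $\alpha$ and $\beta$ are real. These zeros are the eigenvalues of self-adjoint realizations of $\tau$ on $(a,x)$ with discrete spectrum, so both functions have infinitely many. We set
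\begin{equation}\label{K}
K(z,x)=\frac1{m(x)}\int_a^x\phi(z,t)u(t)\,dt=\frac{\beta(z,x)}{z\,m(x)},
\end{equation}
and note that $K(0,x)=\alpha(0,x)=1$.

\subsection{Construction of $\phi(z,x)$}

\begin{lemma}\label{exist}
Suppose that $(C_s^\infty)$ holds for some $s>1$. Then a solution of minimal type exists. With $R(x)=1/(28\Lambda(x))$ it satisfies
\begin{equation}\label{near1}
|\alpha(z,x)-1|,\ |K(z,x)-1|\le14|z|\Lambda(x)\le\tfrac12,\qquad |z|\le R(x),\quad x\in(a,c].
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{dyadic}, $\Lambda$ is finite and tends to $0$ at $a$. With $\beta=zmK$, the system \eqref{sys} follows from
\[
\alpha(x)=1-z\int_a^xuv\,\alpha\,dt-z^2\int_a^xmv^2K\,dt,\qquad
K(x)=\frac1{m(x)}\int_a^x\big(u^2\alpha+zm\,uv\,K\big)dt .
\]
Fix $x$ and let $\eps=|z|\Lambda(x)\le\frac14$. Consider pairs of bounded continuous functions on $(a,x]$ with the norm $\max(\|\alpha\|_\infty,\frac12\|K\|_\infty)$. The linear part of the right-hand side has norm at most $\max(\eps+2\eps^2,\frac12+\eps)\le\frac34$. So there is a unique solution, it is analytic in $z$, and $\|\alpha\|_\infty\le4$, $\|K\|_\infty\le8$. Inserting these bounds gives
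\[
\|\alpha-1\|_\infty\le6\eps,\qquad \|K-1\|_\infty\le\|\alpha-1\|_\infty+8\eps\le14\eps .
\]
Since $\Lambda(x)\to0$, the solution $\phi=\alpha u+zmKv$, continued to $(a,b)$, is real entire and nontrivial. It is square integrable near $a$ because $\int_a^xm^2v^2\le m(x)\eta(x)$. It obeys the boundary condition because $W_x(\phi,u)=zmK\to0$.

It remains to bound the type. Let $w=m^{1-1/s}$. The function $u^2/w$ is integrable at $a$. So is $wv^2$, since its integral over $I_k$ is at most $2^{k/s}\omega_k^2=O(2^{-k/s})$. The function $Y=|\alpha|+|\beta|/w$ tends to $1$ at $a$. As $w$ increases, \eqref{sys} gives
\[
Y'\le|z|\Big(|v|+\frac{|u|}w\Big)\big(|u|+w|v|\big)Y\le2|z|\Big(\frac{u^2}w+wv^2\Big)Y .
\]
Thus the exponential type of $(\phi,\phi')$ at $x$ is at most $2\int_a^x(u^2/w+wv^2)dt$. The type does not depend on $x$, so it is zero.
\end{proof}

\subsection{The zeros of $K(z,x)$}

Now suppose only that a solution of minimal type exists. Let $\xi_j=\xi_j(x)$ be the zeros of $K(\cdot,x)$ and put
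\[
K_1(x)=\partial_zK(0,x),\qquad \sigma(x)=\Big(\sum_j\xi_j^{-2}\Big)^{1/2},\qquad \Omega(x)=|K_1(x)|+\sigma(x).
\]
By \eqref{had}, we have $0<\sigma(x)<\infty$ and
\begin{equation}\label{logK}
\log K(z,x)=K_1(x)z-\tfrac12\sigma(x)^2z^2+O(z^3).
\end{equation}
The next lemma is one of the two places where cancellation is ruled out.

\begin{lemma}\label{zeros}
The function $\sigma$ is nondecreasing, and there is a constant $C$ such that
\[
\omega_k\le C\Big(2^{-k}+\sum_{j=0}^{k-1}2^{j-k}\sigma(x_j)\Big),\qquad k\ge1 .
\]
\end{lemma}

\begin{proof}
Expand $p=\alpha/\beta$ at $z=0$:
\[
p(z,x)=\frac1{m(x)z}+p_0(x)+p_1(x)z+O(z^2).
\]
The function $-p$ is Herglotz, and it remains so after its pole at $0$ is removed. Hence $p_1\le0$. By \eqref{sys},
\[
p'=-z(pu+v)^2,\qquad \beta'/\beta=zu(pu+v).
\]
Put $\tilde v=v+p_0u$. Comparing coefficients and using \eqref{logK}, we find
\[
p_0'=-\frac{2u\tilde v}m,\qquad (m^2p_1)'=-m^2\tilde v^2,\qquad (\sigma^2)'=-2u^2p_1 .
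\]
So $\sigma$ is nondecreasing. The functions $-m^2p_1$ and $\sigma^2$ have nonnegative limits at $a$, and therefore
\[
\sigma(x)^2\ge2\int_a^x\frac{u(y)^2}{m(y)^2}\int_a^ym^2\tilde v^2dt\,dy
=2\int_a^xm(t)\Big(1-\frac{m(t)}{m(x)}\Big)\tilde v(t)^2dt .
\]
Take $x=x_{k-1}$ and keep only the integral over $I_k$. This gives
\[
\|\tilde v\|_{L^2(I_k)}\le2^{(k+1)/2}\sigma(x_{k-1}),\qquad\text{and then}\qquad
\int_{I_k}|p_0'|\,dt\le2^{k+2}\sigma(x_{k-1})
\]
by the Cauchy--Schwarz inequality. Consequently $\sup_{I_k}|p_0|\le|p_0(x_1)|+\sum_{j<k}2^{j+3}\sigma(x_j)$. The claim follows from
\[
\omega_k\le2^{-k/2}\|\tilde v\|_{L^2(I_k)}+2^{-k}\sup_{I_k}|p_0|.\qedhere
\]
\end{proof}

\section{Singular Weyl functions}\label{sec:m}

\subsection{Facts from the general theory}

We use the following results of Kostenko, Sakhnovich and Teschl \cite[Lem.~2.4, Lem.~3.3, Thm.~3.4, Cor.~3.7, Thm.~4.1]{KST}. Given $\phi$, a real entire $\theta$ with $W(\theta,\phi)=1$ exists. The measure $\rho$ is obtained from $M$ by Stieltjes inversion and depends only on $\phi$. The map
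\[
(Uf)(\lam)=\int_a^b\phi(\lam,x)f(x)\,dx
\]
extends to a unitary operator from $L^2(a,b)$ onto $L^2(\R,d\rho)$ that diagonalizes $H$. The Green function is $G(z,x,y)=\phi(z,\min(x,y))\psi(z,\max(x,y))$, and for $z\notin\spec(H)$
\begin{equation}\label{UG}
\big(U\partial_z^n\partial_x^iG(z,x,\cdot)\big)(\lam)=\frac{n!\,\partial_x^i\phi(\lam,x)}{(\lam-z)^{n+1}},\qquad i=0,1,\quad n\in\N_0 .
\end{equation}
Finally, if $\int(1+\lam^2)^{-n-1}d\rho<\infty$, then $M=M_n+E$, where $E$ is real entire and
\begin{equation}\label{Mn}
M_n(z)=(1+z^2)^n\int_\R\Big(\frac1{\lam-z}-\frac\lam{1+\lam^2}\Big)\frac{d\rho(\lam)}{(1+\lam^2)^n}.
\end{equation}

\subsection{Growth of the spectral measure}

The following estimate needs no growth assumption on $\rho$. Its upper bound is the second place where cancellation is ruled out.

\begin{theorem}\label{christoffel}
If $\phi$ is of minimal type, then for all $x\in(a,b)$
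\begin{equation}\label{twosided}
\int_{|\lam|\le1/(2\sigma(x))}\E^{-2\Omega(x)|\lam|}d\rho(\lam)\le\frac1{m(x)}\le9\int_\R\E^{-\Omega(x)|\lam|/4}d\rho(\lam).
\end{equation}
\end{theorem}

\begin{proof}
We fix $x$ and omit it from the notation. The function $K$ is the transform of $u\mathbf 1_{(a,x)}/m$, so
\begin{equation}\label{parseval}
\int_\R K(\lam)^2d\rho(\lam)=\frac1m .
\end{equation}
We have $\log(1-t)+t\ge-t^2$ for $|t|\le\frac12$. So for $|\lam|\sigma\le\frac12$ the product \eqref{had} gives $\log K(\lam)\ge-|K_1\lam|-\sigma^2\lam^2\ge-\Omega|\lam|$. This proves the first inequality.

For the second, assume $K_1\ge0$; the other case is symmetric under $\lam\mapsto-\lam$. By \eqref{lind}, $K$ has a negative zero. Let $\xi$ be the one closest to $0$, and set
\[
P(\lam)=K(\lam)^2\,\frac{1-\Omega\lam}{1-\lam/\xi}=K(\lam)^2+(\Omega\xi-1)K(\lam)\frac{\lam K(\lam)}{\lam-\xi}.
\]
By \eqref{green}, $\lam K(\lam)/(\lam-\xi)$ is the transform of a multiple of $\phi(\xi,\cdot)\mathbf 1_{(a,x)}$. This function is orthogonal to $u\mathbf 1_{(a,x)}$, since $K(\xi)=0$. Hence $\int P\,d\rho=1/m$, and it suffices to show that $P(\lam)\le9\E^{-\Omega|\lam|/4}$ on $\R$.

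Outside $(\xi,1/\Omega)$ we have $P\le0$. Inside this interval, the numbers $t_j=\lam/\xi_j$ satisfy $t_j<1$ and $|t_j|\le T:=\sigma|\lam|$. Since $\log(1-t)+t\le-t^2/(2+2|t|)$ for $t<1$,
\[
\sum_j\big(\log(1-t_j)+t_j\big)\le-\frac{T^2}{2(1+T)}\le\frac{1-T}2 .
\]
All terms of this sum are nonpositive, and each occurs at least once in the logarithm of $K^2/(1-\lam/\xi)$. Therefore
\[
\log\frac{K(\lam)^2}{1-\lam/\xi}\le2K_1\lam+\frac\lam\xi+\frac{1-\sigma|\lam|}2 .
\]
For $\xi<\lam\le0$ the right-hand side is at most $\frac32-\frac12\Omega|\lam|$, so
\[
P(\lam)\le\E^{3/2}(1+\Omega|\lam|)\E^{-\Omega|\lam|/2}\le9\E^{-\Omega|\lam|/4}.
\]
For $0<\lam<1/\Omega$ we get $P(\lam)\le(1-\Omega\lam)\E^{2\Omega\lam+1/2}\le\E^{3/2}\le9\E^{-\Omega\lam/4}$.
\end{proof}

\begin{theorem}\label{growth}
Let $s>1$.
\begin{enumerate}
\item[(i)] $(C_s)$ holds if and only if a solution of minimal type exists and its spectral measure satisfies $\int_\R(1+|\lam|)^{-s}d\rho(\lam)<\infty$.
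\item[(ii)] $(C_s^\infty)$ holds if and only if a solution of minimal type exists and its spectral measure satisfies $\rho([-r,r])=O(r^s)$ as $r\to\infty$.
\end{enumerate}
In particular, these conditions and the number $\kappa$ do not depend on $\lam_0$, $v$ or $c$.
\end{theorem}

\begin{proof}
Suppose that $(C_s)$ or $(C_s^\infty)$ holds. Lemma~\ref{exist} provides $\phi$. With $R_k=R(x_k)\uparrow\infty$, formulas \eqref{near1} and \eqref{parseval} give $\rho([-R_k,R_k])\le2^{k+2}$. Under $(C_s)$, Lemma~\ref{dyadic} then shows that
\[
\int_{|\lam|>R_0}\frac{d\rho(\lam)}{|\lam|^s}\le\sum_k\frac{2^{k+3}}{R_k^s}=8\cdot28^s\sum_k2^k\Lambda(x_k)^s<\infty .
\]
Under $(C_s^\infty)$ we have $2^k=O(R_k^s)$, and so $\rho([-r,r])=O(r^s)$.

Conversely, let $\phi$ be of minimal type. Put $\sigma_k=\sigma(x_k)\le\sigma_0$ and $L(t)=9\int\E^{-t|\lam|/4}d\rho(\lam)$. Theorem~\ref{christoffel} gives $2^k\le L(t)$ whenever $t\le\sigma_k$. In case (i) it follows that
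\[
\sum_k2^k\sigma_k^s=s\int_0^{\sigma_0}t^{s-1}\sum_{k:\,\sigma_k>t}2^k\,dt\le2s\int_0^{\sigma_0}t^{s-1}L(t)\,dt\le C\int_\R\frac{d\rho(\lam)}{(1+|\lam|)^s}.
\]
In case (ii), $L(t)=O(t^{-s})$ on $(0,\sigma_0]$, so $2^k\sigma_k^s$ is bounded. Thus $(2^{k/s}\sigma_k)$ lies in $\ell^s$ or in $\ell^\infty$, respectively. By Lemma~\ref{zeros},
\[
2^{k/s}\omega_k\le C\,2^{-k(1-1/s)}+C\sum_{j<k}2^{-(k-j)(1-1/s)}\,2^{j/s}\sigma_j .
\]
Since $s>1$, the sequence $(2^{k/s}\omega_k)$ lies in the same space. Now apply Lemma~\ref{dyadic}.
\end{proof}

\begin{remark}
The range $s>1$ cannot be enlarged. For $q=0$ with a Neumann condition at $a=0$ we have $\rho([-r,r])\asymp r^{1/2}$. Yet for $u=1$ and $v=1-x$ the integral in $(C_s)$ diverges when $s\le1$.
\end{remark}

\subsection{Main theorem}

A solution of $(\tau-z)^jf=0$ is understood as the last member of a chain $f_0=0,f_1,\dots,f_j=f$ with $(\tau-z)f_k=f_{k-1}$, so $q$ need not be smooth. These solutions form a space of dimension $2j$.

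\begin{theorem}\label{main}
Let $q\in L^1_{\mathrm{loc}}(a,b)$ be real, and let $\kappa\in\N_0\cup\{\infty\}$ be given by \eqref{kappa}.
\begin{enumerate}
\item[(i)] There is a fundamental system $\phi,\theta$ such that $\phi$ is of minimal type and $M$ is a generalized Nevanlinna function if and only if $\kappa<\infty$.
\item[(ii)] Let $\kappa<\infty$, let $\phi$ be the solution of minimal type with $\phi(0,\cdot)=u$, and let $\theta$ be any real entire solution with $W(\theta,\phi)=1$. Then
\begin{equation}\label{F}
F(z)=\lim_{x\to a}W_x\big(\partial_z^{2\kappa+1}\theta(z),v\big)
\end{equation}
exists locally uniformly in $\C$, and $M=M_\kappa+E$ with a real entire function $E$ satisfying $E^{(2\kappa+1)}=F$. We have $M\in N_k^\infty$ for some $k$ if and only if $F$ is a polynomial. In this case $k\ge\kappa$, with equality if and only if $F$ is a nonnegative constant. One can choose $\theta$ so that $F\equiv0$.
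\item[(iii)] Let $z_0\in\C$ lie outside the essential spectrum of $H_c$, and let $j\in\N$. The solutions of $(\tau-z_0)^jf=0$ that are square integrable near $a$ form a space of dimension $j+\max(0,j-\kappa)$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsubsection{Step 1. Proof of (i)}
Suppose that $\phi$ is of minimal type and $M$ has $k$ negative squares. Then $\int(1+\lam^2)^{-k-1}d\rho<\infty$ by Appendix~\ref{app:gnf}, and Theorem~\ref{growth} gives $\kappa\le k$. Conversely, let $\kappa<\infty$. By Theorem~\ref{growth}, $\phi$ exists and $\kappa$ is the least $n$ with $\int(1+\lam^2)^{-n-1}d\rho<\infty$. Hence $M=M_\kappa+E$. Replacing $\theta$ by $\theta+E\phi$ turns $M$ into $M_\kappa\in N_\kappa^\infty$.

\subsubsection{Step 2. An auxiliary Herglotz function}
Write $\psi=\gamma u+\delta v$ with $\gamma=W(v,\psi)$ and $\delta=W(\psi,u)$. Then $W(\psi,\phi)=1$ means $\alpha\delta-\beta\gamma=1$. Define $g_x(z)=\alpha(z,x)\gamma(z,x)$ and
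\[
e_x(z,y)=W_x\big(v,G(z,\cdot,y)\big)=
\begin{cases}\alpha(z,x)\psi(z,y),&y>x,\\ \gamma(z,x)\phi(z,y),&y<x.\end{cases}
\]
Green's formula gives $\im(\beta\bar\alpha)=\im z\int_a^x|\phi|^2$ and $\im(\gamma\bar\delta)=\im z\int_x^b|\psi|^2$. Also $g_x=|\alpha|^2\gamma\bar\delta-|\gamma|^2\alpha\bar\beta$. Together with \eqref{UG}, this yields
\begin{equation}\label{img}
\frac{\im g_x(z)}{\im z}=\|e_x(z,\cdot)\|^2=\int_\R\frac{\alpha(\lam,x)^2}{|\lam-z|^2}\,d\rho(\lam).
\end{equation}
In particular, $g_x$ is a Herglotz function.

\begin{lemma}\label{gx}
If $\kappa\le n<\infty$, then $g_x(\I R(x))=o(R(x)^{2n+1})$ as $x\to a$.
\end{lemma}

\begin{proof}
By \eqref{sys} and $\alpha\psi-\gamma\phi=v$, we have $(\gamma/\alpha)'=-zv^2/\alpha^2$. Let $a<x<y\le c$ and $R=R(x)$. We know that $|\alpha(\I R,t)|\ge1$ for all $t$ by \eqref{imag}, and that $|\alpha(\I R,x)|\le\frac32$ by \eqref{near1}. Since $g_x=\alpha^2\cdot\gamma/\alpha$, integration gives
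\[
\tfrac49|g_x(\I R)|\le\frac{|g_y(\I R)|}{|\alpha(\I R,y)|^2}+R\int_x^yv^2dt
\le\frac{|g_y(\I R)|}{|\alpha(\I R,y)|^2}+28^{2n}R^{2n+1}\int_a^y\Lambda^{2n}v^2dt .
\]
For fixed $y$ the first term is $o(R)$, because $g_y(\I R)=O(R)$ and $|\alpha(\I R,y)|\to\infty$. The last integral tends to $0$ as $y\to a$, by Lemma~\ref{dyadic}.
\end{proof}

\subsubsection{Step 3. Proof of (ii)}
Let $N=2\kappa+1$ and $M=M_\kappa+E$. The function
\[
D_x(z)=W_x\big(v,\theta(z)\big)+E(z)\alpha(z,x)=\frac{g_x(z)}{\alpha(z,x)}-M_\kappa(z)\alpha(z,x)
\]
is entire. On the circle $|z|=R=R(x)$ we have $\frac12\le|\alpha|\le\frac32$. Moreover, $M_\kappa/(1+z^2)^\kappa$ is a Herglotz function that is $o(R)$ at $\I R$. So Lemma~\ref{gx} and \eqref{pick} give
\[
|D_x(z)|\le o(R^N)\,\frac R{|\im z|},\qquad |z|=R,\quad x\to a .
\]
By Lemma~\ref{circle}, $D_x=o(R^N)$ on $|z|\le R/2$. Cauchy's estimate now shows that $D_x^{(N)}\to0$ locally uniformly. Since $\alpha(\cdot,x)\to1$ locally uniformly, the limit \eqref{F} exists and equals $E^{(N)}$. The statements about $N_k^\infty$ follow from Appendix~\ref{app:gnf}, and the solution $\theta+E\phi$ has $F\equiv0$.

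\subsubsection{Step 4. Square integrable derivatives of $\psi$}

\begin{lemma}\label{psin}
If $\kappa\le n<\infty$ and $z\notin\spec(H)$, then $\partial_z^n\psi(z,\cdot)\in L^2(a,b)$, and its transform is $n!\,(\lam-z)^{-n-1}$.
\end{lemma}

\begin{proof}
By \eqref{UG}, the transform of $\partial_z^ne_x(z,\cdot)$ is $n!\,\alpha(\lam,x)(\lam-z)^{-n-1}$. With $R=R(x)$, formula \eqref{img} and Lemma~\ref{gx} give
\[
\int_{|\lam|>R}\frac{\alpha(\lam,x)^2}{\lam^{2n+2}}\,d\rho(\lam)\le\frac{2\im g_x(\I R)}{R^{2n+1}}\to0,\qquad x\to a .
\]
On $|\lam|\le R$ we use \eqref{near1} and dominated convergence. It follows that the transforms converge to $n!\,(\lam-z)^{-n-1}$ in $L^2(\R,d\rho)$. On the other hand, $\partial_z^ne_x(z,y)\to\partial_z^n\psi(z,y)$ for every $y$, because $\alpha(\cdot,x)\to1$ locally uniformly.
\end{proof}

\subsubsection{Step 5. Proof of (iii)}
We may assume $\im z_0\ge0$. Moving $c$ if necessary, we may also assume $z_0\notin\spec(H_c)$. The number $\kappa$ is the same for $H$ and $H_c$, so all previous results apply to $H_c$.

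Let $S(z,x)$ be the solution with $S(z,c)=0$ and $S'(z,c)=1$. For $z\notin\spec(H_c)$ let $\chi(z,x)$ be the solution in the domain near $a$ with $\chi(z,c)=1$. The functions $\partial_z^k\chi(z_0,\cdot)$ and $\partial_z^kS(z_0,\cdot)$, $0\le k<j$, form a basis of solutions of $(\tau-z_0)^jf=0$. The former lie in $L^2(a,c)$, since $\chi(z)=\chi(z_0)+(z-z_0)(H_c-z)^{-1}\chi(z_0)$. So we have to find the $n$ for which some
\begin{equation}\label{comb}
f=\sum_{k=0}^nc_k\,\partial_z^kS(z_0,\cdot),\qquad c_n\ne0,
\end{equation}
lies in $L^2(a,c)$. If $\kappa<\infty$, the Weyl solution of $H_c$ is $-S(z,x)/\phi(z,c)$, and Lemma~\ref{psin} provides such an $f$ for every $n\ge\kappa$. Therefore (iii) follows from the next lemma, in which nothing is assumed about the spectrum of $H_c$ beyond $z_0\notin\spec(H_c)$.

\begin{lemma}\label{riesz}
If a function of the form \eqref{comb} lies in $L^2(a,c)$, then $\kappa\le n$.
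\end{lemma}

\begin{proof}
Take $n$ minimal. Let $\mu$ be the spectral measure of the Herglotz function $Q(z)=-\chi'(z,c)$. By classical Weyl theory at the regular endpoint $c$, the map $g\mapsto\check g(\lam)=\int_a^cg(x)S(\lam,x)dx$ is unitary from $L^2(a,c)$ onto $L^2(\mu)$ and diagonalizes $H_c$. Let $\cB$ be the set of all $\check g$ with $g$ vanishing near $a$. It is dense in $L^2(\mu)$ and consists of entire functions of order at most $\frac12$.

The space $\cB$ is stable under division by zeros. Indeed, let $y$ solve $(\tau-w)y=g$ and vanish near $a$. Green's formula gives $\check g(z)=(z-w)\check y(z)+y(c)$. So $\check g(w)=0$ implies $\check g/(z-w)=\check y\in\cB$.

The functional $\check g\mapsto\sum_kc_k\check g^{(k)}(z_0)=\int gf$ is bounded on $\cB$ exactly when $f\in L^2(a,c)$. By minimality of $n$, no nontrivial functional of this kind of order less than $n$ is bounded. Hence the elements of $\cB$ vanishing to order $n$ at $z_0$ are still dense in $L^2(\mu)$. Put
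\[
d\mu_n=|\lam-z_0|^{2n}d\mu,\qquad \cD=\{G\text{ entire}:(z-z_0)^nG\in\cB\}.
\]
Then $\cD$ is dense in $L^2(\mu_n)$ and stable under division by zeros. Moreover, evaluation at $z_0$ is bounded on $\cD$, say $G(z_0)=\int Gk\,d\mu_n$ with $k\in L^2(\mu_n)$. Norms below refer to $L^2(\mu_n)$.

\emph{All point evaluations are bounded.} For $G\in\cD$ and $z\notin\spec(H_c)$ let
\[
C_G(z)=\int_\R G(\lam)\frac{\lam-z_0}{\lam-z}\,k(\lam)\,d\mu_n(\lam).
\]
Then $|C_G(z)|\le(1+|z-z_0|)\|k\|\,\|G\|$ for $\im z\ge1$. Choose $G_0\in\cD$ with $G_0(z_0)\ne0$. Since $C_{G_0}(z_0)=G_0(z_0)$, the function $C_{G_0}$ does not vanish identically in the upper half-plane. For $z\ne z_0$ the function
\[
\lam\mapsto\big(G(\lam)G_0(z)-G(z)G_0(\lam)\big)\frac{\lam-z_0}{\lam-z}
\]
belongs to $\cD$ and vanishes at $z_0$. Hence $G_0C_G=GC_{G_0}$. For $\|G\|\le1$ and $t\in\R$ we obtain
\[
\log|G(t+\I)|\le h(t):=\log^+\frac{(1+|t+\I-z_0|)\,\|k\|\,|G_0(t+\I)|}{|C_{G_0}(t+\I)|}.
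\]
Here $\int h(t)(1+t^2)^{-1}dt<\infty$, because $G_0$ has order at most $\frac12$ and $C_{G_0}(z)/(z+\I)$ is a nonzero bounded analytic function in $\im z\ge1$. Lemma~\ref{majorant} now gives
\begin{equation}\label{eval}
|G(z)|\le C_\eps\E^{\eps|z|}\|G\|,\qquad G\in\cD,\quad z\in\C,\quad\eps>0 .
\end{equation}

\emph{The spectrum is discrete.} By \eqref{eval} and density, every element of $L^2(\mu_n)$ has a distinguished entire representative of minimal type satisfying \eqref{eval}. Call the space of these representatives $\cX$. Two elements of $\cX$ that agree $\mu$-almost everywhere are identical. By Montel's theorem, the restriction of $L^2(\mu_n)$ onto $L^2(I,\mu_n)$ is compact for every bounded interval $I$. So the latter space is finite-dimensional, and $\mu$ consists of atoms $\lam_j$ without finite accumulation point.

The space $\cX$ is also stable under division by zeros. To see this, approximate $G\in\cX$ with $G(w)=0$ by elements of $\cD$ vanishing at $w$. Their quotients by $z-w$ converge locally uniformly and in norm.

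\emph{Construction of $\phi$.} Let $A_1\in\cX$ represent the indicator function of $\{\lam_1\}$. Suppose that $A_1$ had a zero $w$ that is multiple or is not an atom. Then $A_1/(z-w)\in\cX$ would agree with $A_1/(\lam_1-w)$ at all atoms, hence everywhere, which is absurd. Thus $A=(z-\lam_1)A_1$ is of minimal type and has simple zeros exactly at the $\lam_j$. It is real, since $\overline{A_1(\bar z)}/A_1(z)$ is a zero-free entire function of minimal type that equals $1$ at $\lam_1$.

The functions $A/(z-\lam_j)$ belong to $\cX$. They are mutually orthogonal, with squared norms $A'(\lam_j)^2\mu_n(\{\lam_j\})$. Bessel's inequality, applied to evaluation at $z_0$, gives
\begin{equation}\label{sum}
\sum_j\frac1{|\lam_j-z_0|^{2n+2}A'(\lam_j)^2\mu(\{\lam_j\})}<\infty .
\end{equation}
Now set $\phi=A\chi$, so that $\phi(z,c)=A(z)$ and $\phi'(z,c)=-A(z)Q(z)$. The product $AQ$ is entire, and it is of minimal type by \eqref{pick} and Lemma~\ref{circle}. Moreover, $\phi(\lam_j,\cdot)=A'(\lam_j)\mu(\{\lam_j\})S(\lam_j,\cdot)$ is an eigenfunction. So $\phi$ is a solution of minimal type. Since $\|S(\lam_j,\cdot)\|_{L^2(a,c)}^{-2}=\mu(\{\lam_j\})$, the associated spectral measure of $H_c$ has the masses
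\[
\|\phi(\lam_j,\cdot)\|_{L^2(a,c)}^{-2}=\frac1{A'(\lam_j)^2\mu(\{\lam_j\})}.
\]
By \eqref{sum} and Theorem~\ref{growth}, condition $(C_{2n+2})$ holds.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Two applications}\label{sec:app}

\subsection{Perturbed Bessel operators}

The hypothesis of \cite{KT} can be relaxed to an averaged form of $\tilde q=o(x^{-2})$, except at certain thresholds, where $\kappa$ may drop by one.

\begin{corollary}
Let $q$ be given by \eqref{bessel} with $l>-\frac12$, and suppose that
\begin{equation}\label{small}
\sup_{x\le y\le2x}\Big|\int_x^yr\,\tilde q(r)\,dr\Big|\to0,\qquad x\to0 .
\end{equation}
If $l+\frac12$ is not an odd integer, then $\kappa=\kappa_l$. If it is, then $\kappa\in\{\kappa_l-1,\kappa_l\}$. In the latter case, assume in addition that $x\tilde q$ or $x^3\tilde q^2$ is integrable at $0$. Then $\kappa=\kappa_l-1$ if and only if
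\begin{equation}\label{thresh}
\int_0^c\exp\Big(\frac2{2l+1}\int_x^cr\,\tilde q(r)\,dr\Big)\frac{dx}x<\infty .
\end{equation}
\end{corollary}

\begin{proof}
The asymptotic integration is classical \cite[Ch.~XI]{Ha}; we recall the argument. Let $\nu=l+\frac12$. In \eqref{hill} we have $V=\nu^2+P$ with $P(t)=x^2\tilde q(x)$. For large $T$ consider
\[
\zeta_+(t)=\int_T^t\E^{-2\nu(t-r)}(P-\zeta_+^2)\,dr,\qquad
\zeta_-(t)=-\int_t^\infty\E^{-2\nu(r-t)}(P-\zeta_-^2)\,dr .
\]
By \eqref{small} and integration by parts on unit intervals, the terms containing $P$ are uniformly small and tend to $0$. The contraction principle gives small solutions $\zeta_\pm$ tending to $0$. They satisfy $\zeta_\pm'\pm2\nu\zeta_\pm+\zeta_\pm^2=P$, so $Y_\pm=\exp\int_T^t(\pm\nu+\zeta_\pm)dr$ solve \eqref{hill}.

Take $u=x^{1/2}Y_-$, and let $v$ be the appropriate multiple of $x^{1/2}Y_+$. In the limit circle case $\kappa=0$ for every boundary condition, so we may assume that $u$ satisfies ours. We have $xu'/u\to l+1$ and $xv'/v\to-l$. Hence $uv\sim x/(2l+1)$, $m\sim xu^2/(2l+3)$, and $\eta\asymp x^4$. So $(C_s)$ is equivalent to $\int_0x^{2s-4}v^2dx<\infty$. This holds for $s>\nu+1$ and fails for $s<\nu+1$, which proves the first two claims.

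Under the additional assumption $P$ lies in $L^1$ or $L^2$, and Young's inequality gives $\zeta_+\in L^2$. Integrating the Riccati equation, we get $2\nu\int_T^t\zeta_+=\int_T^tP+O(1)$. So $(C_{\nu+1})$ is equivalent to \eqref{thresh}.
\end{proof}

If $x\tilde q$ is integrable, then \eqref{thresh} fails, and we recover the value $\kappa_l$ of \cite{KT}. If $l+\frac12$ is odd and $\tilde q(x)=-B/(x^2\log(1/x))$ near $0$, then $\kappa=\kappa_l-1$ exactly when $B>l+\frac12$.

\subsection{Canonical systems}

Let $\cH=(h_{ij})$ be a real, nonnegative, almost everywhere nonzero $2\times2$ matrix function that is locally integrable on $(a,c]$ but not integrable at $a$. Write $f\in L^2(\cH)$ if $\int_a^cf^*\cH f\,dx<\infty$. Put
\[
m(x)=\int_a^xh_{22}\,dt,\qquad \eta(x)=\int_a^xm\,h_{11}\,dt,
\]
and assume that both are finite. These are the conditions (I) and (HS) of \cite[Def.~2.1]{LW}. With $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, define
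\[
X_0=(1,0)^\top,\qquad X_k(x)=\int_c^xJ\cH X_{k-1}\,dt .
\]
The index $\Delta(\cH)$ is the least $n$ for which a nontrivial linear combination of $X_0,\dots,X_n$ lies in $L^2(\cH)$, and it is $\infty$ if there is none.

\begin{theorem}\label{canon}
We have
\[
\Delta(\cH)=\min\Big\{n\in\N_0:\ \int_a^c\eta(x)^nh_{11}(x)\,dx<\infty\Big\},
\]
where $\min\emptyset=\infty$. In particular, $\Delta(\cH)$ does not depend on the off-diagonal entry of $\cH$.
\end{theorem}

\begin{proof}
Fix $n$. A \emph{chain} is a solution $Y=(Y_0,\dots,Y_n)$ of $Y_0'=0$, $Y_k'=J\cH Y_{k-1}$. Let $d(\cH)$ be the dimension of the space of chains with $Y_n\in L^2(\cH)$. The operator
\[
(Bf)(x)=-\Big(\int_a^x(\cH f)_2\,dt,\ \int_x^c(\cH f)_1\,dt\Big)^{\!\top}
\]
satisfies $(Bf)'=J\cH f$. By the Cauchy--Schwarz inequality it is bounded in $L^2(\cH)$, with norm at most $2\eta(c)^{1/2}$. The shifts of the sequences $(B^k(0,1)^\top)_k$ and $(X_k)_k$ form a basis of chains, and those of the first sequence lie in $L^2(\cH)$. Hence $\Delta(\cH)\le n$ if and only if $d(\cH)>n+1$.

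We now approximate $\cH$ by the Hamiltonian of a Schr\"odinger equation; for this idea compare \cite{Hur}. After a change of variable, $\operatorname{tr}\cH=1$ and $(a,c]=(-\infty,0]$. Let $e_\varphi=(\cos\varphi,\sin\varphi)^\top$. On each $J_i=[-i-1,-i]$, $\cH$ is a weak limit of step functions with values $e_\varphi e_\varphi^\top$. The angle can be made increasing by adding multiples of $\pi$, and it can then be smoothed. So for arbitrary $\eps_i>0$ there is a smooth $\varphi$ with $\varphi'>0$ such that $\tilde\cH=e_\varphi e_\varphi^\top$ satisfies
\[
\Big|\int_I(\tilde\cH-\cH)\,dx\Big|\le\eps_i\qquad\text{for all intervals }I\subset J_i .
\]

Let $\Phi$ and $\tilde\Phi$ be the fundamental matrices of the two chain equations, and let $Z=\Phi^{-1}\tilde\Phi$. On $J_i$, the matrix $Z(x)Z(-i)^{-1}$ depends only on $\tilde\cH|_{J_i}$, and it tends uniformly to the identity $\mathbb I$ as $\eps_i\to0$. Integration by parts bounds $\tilde m-m$ and $\tilde\eta-\eta$ on $J_i$ by a constant times $\sum_{j\ge i}(j+1)\eps_j$. Hence, given $\delta_i>0$, we can choose the $\eps_i$ so that $Z(-\infty)$ exists and is invertible, and
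\[
|Z(x)Z(-\infty)^{-1}-\mathbb I|+|\tilde\eta(x)-\eta(x)|\le\delta_i,\qquad x\in J_i .
\]
For $|y|\le1$ let $Y=\Phi y$ and $\tilde Y=\tilde\Phi Z(-\infty)^{-1}y$. If $\delta_i$ and $\eps_i$ are small enough, the integrals of $Y_n^*\cH Y_n$ and $\eta^nh_{11}$ over $J_i$ differ by at most $2^{-i}$ from those of $\tilde Y_n^*\tilde\cH\tilde Y_n$ and $\tilde\eta^n\tilde h_{11}$. Then $d(\tilde\cH)=d(\cH)$, and $\int\tilde\eta^n\tilde h_{11}$ converges if and only if $\int\eta^nh_{11}$ does. It thus suffices to treat $\tilde\cH$.

Introduce a new variable $t$ and two functions by
\[
dt=(\varphi')^{1/2}dx,\qquad v=(\varphi')^{-1/4}\cos\varphi,\qquad u=(\varphi')^{-1/4}\sin\varphi .
\]
With respect to $t$ we have $W(v,u)=1$. So $u$ and $v$ solve $\tau y=0$ for a smooth real potential on a finite or infinite interval. Moreover, $u^2dt=\tilde h_{22}dx$ and $v^2dt=\tilde h_{11}dx$. In particular, the left endpoint is limit point and $u$ is square integrable there. The kernel $u(\min(t,t'))v(\max(t,t'))$ is Hilbert--Schmidt, since $\tilde\eta$ is finite. Therefore $0$ is not in the essential spectrum.

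For a chain $Y$, the functions $f_k=(v,u)Y_k$ satisfy $\tau f_k=-f_{k-1}$ and $|f_n|^2dt=Y_n^*\tilde\cH Y_n\,dx$. Thus $d(\tilde\cH)$ is the number of linearly independent square integrable solutions of $\tau^{n+1}f=0$. By Theorem~\ref{main}(iii), it exceeds $n+1$ if and only if $\int\tilde\eta^n\tilde h_{11}dx<\infty$.
\end{proof}

For example, $\cH=\operatorname{diag}(x^{-r},1)$ on $(0,1]$ has $\Delta=n$ for $2-\frac1n\le r<2-\frac1{n+1}$, $n\in\N$. In the interior of these intervals this agrees with the values in \cite[Sect.~2.1]{LW}.

\appendix

\section{Entire functions and Herglotz functions}

Let $f$ be a real entire function of minimal exponential type with $f(0)=1$ and only real zeros $\xi_j$. The theorems of Hadamard and Lindel\"of \cite[Sects.~2.7, 2.10]{Bo} state that $\sum_j\xi_j^{-2}<\infty$ and
\begin{align}
f(z)&=\E^{f'(0)z}\prod_j\Big(1-\frac z{\xi_j}\Big)\E^{z/\xi_j},\label{had}\\
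f'(0)&=-\lim_{r\to\infty}\sum_{|\xi_j|\le r}\frac1{\xi_j}.\label{lind}
\end{align}
In particular,
\begin{equation}\label{imag}
|f(\I y)|^2=\prod_j\big(1+y^2/\xi_j^2\big),\qquad y\in\R .
\end{equation}
For a Herglotz function $g$, the Schwarz--Pick lemma gives $g(\I R)=O(R)$ as $R\to\infty$, and
\begin{equation}\label{pick}
|g(z)|\le\frac{2R}{|\im z|}\,|g(\I R)|,\qquad |z|=R .
\end{equation}
The following two lemmas are standard.

\begin{lemma}\label{circle}
If $f$ is entire and $|f(z)|\le AR/|\im z|$ on $|z|=R$, then $|f|\le3A$ on $|z|\le R/2$.
\end{lemma}

\begin{proof}
On the circle, $|1-z^2/R^2|=2|\im z|/R$. Apply the maximum principle to $(1-z^2/R^2)f(z)$.
\end{proof}

\begin{lemma}\label{majorant}
Let $h\ge0$ and $\int_\R h(t)(1+t^2)^{-1}dt<\infty$. For every $\eps>0$ there is a constant $C_\eps$ such that $|G(z)|\le C_\eps\E^{\eps|z|}$ for all entire $G$ of order less than one that satisfy $\log|G(t+\I)|\le h(t)$ on $\R$.
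\end{lemma}

\begin{proof}
For nonreal $\zeta$ we have \cite[Ch.~III]{Koo}
\[
\log^+|G(\zeta+\I)|\le\frac1\pi\int_\R\frac{|\im\zeta|}{|\zeta-t|^2}\,h(t)\,dt .
\]
The area integral of $|\im\zeta|/|\zeta-t|^2$ over $|\zeta|\le2r$ is at most $Cr^3/(r^2+t^2)$. So for $|z|\le r$, subharmonicity gives
\[
\log^+|G(z+\I)|\le Cr\int_\R\frac{h(t)}{r^2+t^2}\,dt=o(r),\qquad r\to\infty,
\]
uniformly in $G$.
\end{proof}

\section{Generalized Nevanlinna functions}\label{app:gnf}

A function $M$ that is meromorphic in $\C\setminus\R$ and satisfies $M(\bar z)=\overline{M(z)}$ belongs to $N_k$ if the kernel $(M(z)-\overline{M(\zeta)})/(z-\bar\zeta)$ has exactly $k$ negative squares. It belongs to $N_k^\infty$ if, in addition, it has no nonreal poles and no finite generalized poles of nonpositive type. A singular Weyl function is analytic off $\R$, and $-\I\eps M(\lam+\I\eps)$ has a finite nonnegative limit at every real $\lam$ \cite[Sect.~3]{KST}. So for such functions the two classes coincide.

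We use the representation theorem of Krein and Langer \cite{KrL} in the form given in \cite[Thm.~B.1]{KT}, with $M_n$ as in \eqref{Mn}.
\begin{enumerate}
\item If $M\in N_k^\infty$, then its measure satisfies $\int(1+\lam^2)^{-n-1}d\rho<\infty$ for some $n\le k$, and $M-M_n$ is a real polynomial.
\item Let $n\in\N_0$ be minimal with $\int(1+\lam^2)^{-n-1}d\rho<\infty$, and let $E$ be a real polynomial. Then $M_n+E\in N_k^\infty$ for some $k\ge n$. We have $k=n$ if and only if either $\deg E\le2n$, or $\deg E=2n+1$ and the leading coefficient is positive.
\end{enumerate}
The difference $M_{n+1}-M_n$ is a polynomial whenever $M_n$ is defined, so in (1) one may take $n$ minimal.

\end{document}
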